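# Weak Harnack inequality and Hölder regularity for subdiffusion equations with space-dependent memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonlocal in time diffusion equations with bounded measurable coefficients in which the memory kernel, too, depends measurably on the space variable. We give three conditions on averages of the kernel which are necessary and sufficient for the scale invariant weak Harnack inequality and Hölder estimate to hold together. The weak Harnack inequality is obtained at the critical exponent, in weak type form, and the inhomogeneity may lie in a Morrey class which is optimal for Hölder continuity. The results contain the theorems of Kubica, Ryszewska and Zacher for space independent kernels, without their two assumptions on the derivative of the kernel.

## 1 Introduction and main results

In this paper we determine for which memory terms the scale invariant De Giorgi–Nash–Moser estimates hold for the equation

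$$b(x)\partial_tu+\partial_t\big(k(\cdot,x)*(u-u_0)\big)-\operatorname{div}\big(A(t,x)Du\big)=f,\qquad t\in(0,T),\ x\in\Omega\subset\mathbb R^N. \tag{1.1}$$

Here $N\ge1$, $*$ is the convolution in time over $(0,t)$, and $0\le b\in L_{1,loc}(\mathbb R^N)$. The kernel $k\ge0$ is measurable on $(0,\infty)\times\mathbb R^N$, integrable on bounded sets, and nonincreasing and right-continuous in $t$. Its values for large $t$ do not enter (1.1), so we assume $k(\infty,x)=0$.

The known results concern $b=0$ and $k=k(t)$. For the fractional derivative, the weak Harnack inequality and Hölder continuity are due to Zacher [15, 16]; see [1] for equations that are also nonlocal in space. Distributed order derivatives were treated in [10]. The closest work is that of Kubica, Ryszewska and Zacher [11]. They assume

- (K0) $k*l=1$, where $k,l$ are nonnegative, nonincreasing and $C^1$;
- (K1) $\frac1t\int_0^tl^{p_0}\le\bar c\,l(t)^{p_0}$ for small $t$ and some $p_0>1$;
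- (K2) $-t\dot k(t)\ge\tilde c\,k(t)$ for small $t$.

They prove a weak Harnack inequality for subcritical exponents, sufficiently short cylinders and $f\in L_{q_1}(L_{q_2})$. With a further upper bound (K3) on $-\dot k$ they obtain Hölder continuity. The full Harnack inequality fails for $N\ge2$ [4] and holds for $N=1$ under similar assumptions [13].

Kernels depending on $x$ describe heterogeneous media; see [9] for the well-posedness of variable order problems. We are not aware of an earlier weak Harnack inequality for such kernels. Our assumptions involve only the two functions

$$m_h(x)=\frac1h\Big(b(x)+\int_0^hk(s,x)\,ds\Big),\qquad n_h(x)=m_h(x)-k(h,x),\qquad h>0.$$

A *time scale* is a continuous function $\Phi:\mathbb R^N\times(0,r^*]\to(0,\infty)$. We require that, for some $C_0\ge1$ and $\gamma\in(0,2]$, the following hold for all $x$ and $0<\rho\le r\le r^*$.

*1. Doubling:*
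$$C_0^{-1}\le\Phi(y,\rho)/\Phi(x,r)\le C_0\quad\text{if }|x-y|\le r\text{ and }\rho\ge r/2. \tag{S1}$$

*2. Nondegeneracy:*
$$\int_{B_r(x)}n_{\Phi(x,r)}(y)\,dy\ge C_0^{-1}r^{N-2}. \tag{S2}$$

*3. Morrey bound:*
$$\int_{B_\rho(x)}m_{\Phi(x,r)}(y)\,dy\le C_0\,\rho^{N-2}(\rho/r)^\gamma. \tag{S3}$$

By (S1) there is $\alpha\in(0,1]$ such that

$$\Phi(x,\rho)\ge C_0^{-1}(\rho/r)^{2/\alpha}\Phi(x,r),\qquad 0<\rho\le r\le r^*. \tag{1.2}$$

We fix any $\alpha$ for which (1.2) holds, enlarging $C_0$ if necessary. The appendix verifies (S1)–(S3) for

- all kernels satisfying (K0) and (K1), and all $k(t,x)$ comparable to one of them;
- sums $\sum_iw_i(x)\partial_t^{a_i}$, $0<a_i\le1$, with weights that may vanish or blow up;
- derivatives of variable order $a(x)$, including a discontinuous order.

The matrix $A$ is measurable, with $|A|\le\Lambda$ and $(A\xi|\xi)\ge\nu|\xi|^2$, where $\nu>0$. We call $N,\nu,\Lambda,C_0,\alpha,\gamma$ the *data*.

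It is convenient to regard $u_0$ as the past of $u$. Let $\mu_x$ be the measure on $(0,\infty)$ with $\mu_x((s,\infty))=k(s,x)$, and put

$$\mathcal Bu=b\,\partial_tu+\int\big(u(t)-u(t-s)\big)\mu_x(ds),\qquad \mathcal B^*\zeta=-b\,\partial_t\zeta+\int\big(\zeta(t)-\zeta(t+s)\big)\mu_x(ds).$$

Let $I=(t_0,t_1)$ and let $U$ be open. A function $u$ on $(-\infty,t_1)\times U$ is *admissible* in $I\times U$ if

- $u\in L_2(I';H^1(U))$ for all bounded intervals $I'\subset I$;
- $(1+m_1)u$ is locally integrable;
- $|u(t,x)|\le u_*(x)$ for all sufficiently negative $t$, where $m_1u_*\in L_{1,loc}(U)$.

Given $f\in L_{1,loc}$, an admissible $u$ is a *weak solution (supersolution)* in $I\times U$ if

$$\iint\big(u\,\mathcal B^*\zeta+(ADu|D\zeta)\big)=(\ge)\iint f\zeta\qquad\text{for all }0\le\zeta\in C_c^\infty(I\times U).$$

Signs and bounds imposed on $u$ always include its past. If $u=u_0$ for $t\le0$ and $b=0$, the first term equals $-\iint\zeta_t\,[k*(u-u_0)]$. Hence the weak solutions and supersolutions of [11] are included.

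Set $Q_\rho(t,x)=(t-\Phi(x,\rho),t)\times B_\rho(x)$. For $G\subset\mathbb R^{1+N}$ define the Morrey norm

$$[f]_{G,r}=\sup_{(t,x),\ \rho\le r}\Big(\frac r\rho\Big)^\gamma\frac{\rho^2}{|Q_\rho(t,x)|}\int_{Q_\rho(t,x)\cap G}|f|.$$

Since (S3) persists when $\gamma$ decreases, any positive Morrey exponent is allowed. Given $t_0,x_0,r$, $\delta\in(0,1)$ and $\tau>0$, write $h=\Phi(x_0,r)$ and

$$Q_-=(t_0,t_0+\delta\tau h)\times B_{\delta r}(x_0),\qquad Q_+=(t_0+(2-\delta)\tau h,t_0+2\tau h)\times B_{\delta r}(x_0).$$

Suprema, infima and oscillations of measurable functions are essential ones.

**Theorem 1.1.** *Assume (S1)–(S3). Let $\delta\in(0,1)$, $\tau>0$, $r\le r^*$ and*
$$p_*=\frac{2+N\alpha}{2+N\alpha-2\alpha}.$$
*Let $u\ge0$ be a weak supersolution in $G=(t_0,t_0+2\tau\Phi(x_0,r))\times B_r(x_0)$. Then for all $\lambda>0$*

$$\lambda\Big(\frac{|Q_-\cap\{u>\lambda\}|}{|Q_-|}\Big)^{1/p_*}+\frac{r^2}{\lambda|Q_-|}\int_{Q_-\cap\{u<\lambda\}}|Du|^2\le C\Big(\inf_{Q_+}u+[f^-]_{G,r}\Big), \tag{1.3}$$

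*where $C$ depends only on the data, $\delta$ and $\tau$. In particular, for $0<p<p_*$,*

$$\Big(\frac1{|Q_-|}\int_{Q_-}u^p\Big)^{1/p}\le C_p\Big(\inf_{Q_+}u+[f^-]_{G,r}\Big). \tag{1.4}$$

**Theorem 1.2.** *Assume (S1)–(S3). There are $C,\varepsilon>0$, depending only on the data, such that every weak solution $u$ in $Q_r=Q_r(t_1,x_0)$, $r\le r^*$, with $|u|\le M$ satisfies*

$$\operatorname*{osc}_{Q_\rho(t_1,x_0)}u\le C(\rho/r)^\varepsilon\big(M+[f]_{Q_r,r}\big),\qquad0<\rho\le r. \tag{1.5}$$

*Thus a bounded weak solution is locally Hölder continuous if $f$ has locally finite Morrey norm for some $\gamma>0$. If $f\ge0$, this condition is also necessary.*

**Remark 1.1.** Under (K0) and (K1) we may use the cylinders of [11] and $\alpha=1/p_0'$; see Example 6.1. Then $p_*=\frac{2p_0+N(p_0-1)}{2+N(p_0-1)}$. If $\frac{p_0'}{q_1}+\frac N{2q_2}=1-d$ with $d>0$, then Hölder's inequality and (1.2) give, for $\gamma=2d$,
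$$[f]_{G,r}\le Cr^{2-N/q_2}\Phi(x_0,r)^{-1/q_1}\|f\|_{L_{q_1}(L_{q_2})}.$$
So Theorems 1.1 and 1.2 of [11] follow, without (K2), (K3) or a smallness condition on $\tau$. For the fractional derivative of order $\alpha$, the exponent $p_*$ cannot be increased [15].

For the converse we need only the case $A=\mathrm{Id}$, $f=0$. Consider the following two properties of that equation, required uniformly in $x_0$ and $r\le r^*$.

- **(W)** For every $\delta\in(0,1)$ there are $\tau\in(0,\frac12]$, $p>0$ and $C_p$ such that (1.4) holds for all bounded nonnegative weak supersolutions.
- **(O)** Estimate (1.5) holds with some $C,\varepsilon>0$.

**Theorem 1.3.** *Let $\Phi$ be any time scale. Up to decreasing $r^*$, the following hold.*

*(i) Conditions (S1)–(S3) hold if and only if both (W) and (O) hold.*

*(ii) Property (W) alone implies (S1) and (S2). It is equivalent to (S1)–(S3) if $b$ and $k$ do not depend on $x$, or if $n_h\ge\tilde c\,m_h$ for some $\tilde c>0$ and all $h\le\sup\Phi$.*

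The last condition follows from (K2), assumed uniformly in $x$ on that range of times. Example 6.4 shows that (W) does not imply (S3) in general.

The proofs in [10, 11, 15] convolve a spatially integrated energy inequality with $l$, which is not possible when the kernel depends on $x$. We use instead that a nonnegative subsolution can be tested with each of its own time translates. This yields fractional regularity in time (Proposition 2.1) and serves as a one-sided substitute for Kaplan's Hilbert transform argument [8].

Several other ingredients are adapted from earlier work. Point-dependent cylinders occur for weighted parabolic equations in [3]. The covering by critical balls follows the Fefferman–Phong method in the form given by Shen [14]. Regularity of subsolutions, compactness arguments and logarithmic transforms are used for kinetic equations in [5, 6]. The truncation estimates go back to [2], and the elliptic link between Hölder continuity and Morrey bounds can be found in [7]. Because we use compactness once, our constants are not explicit.

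Section 2 collects the auxiliary results, including the time regularity. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5. The examples are in the appendix.

## 2 Preliminaries and auxiliary results

In Sections 2–4 we assume (S1)–(S3). Constants depend only on the data and on the cut-off functions in use, unless stated otherwise.

### 2.1 Kernels and cylinders

By Fubini's theorem,

$$m_h=\frac bh+\int\min\Big\{\frac sh,1\Big\}\mu_x(ds),\qquad n_h=\frac1h\Big(b+\int_{(0,h]}s\,\mu_x(ds)\Big), \tag{2.1}$$

and $n_h=-h\,\partial_hm_h$ for a.e. $h$. Thus $m_h$ is nonincreasing in $h$, while $hm_h$ and $hn_h$ are nondecreasing. For $\zeta\in C_c^\infty$, the quantities $|\mathcal B\zeta|$, $|\mathcal B^*\zeta|$ and $\int|\mathcal B^*\zeta|\,dt$ are at most $Cm_1$.

**Lemma 2.1.** *For $|x-y|\le2r$ and $\rho\le r\le r^*$,*

$$C^{-1}\Big(\frac\rho r\Big)^{2/\alpha}\le\frac{\Phi(y,\rho)}{\Phi(x,r)}\le C\Big(\frac\rho r\Big)^\gamma,\qquad\int_{B_\rho(y)}m_{\Phi(x,r)}\le C\rho^{N-2}\Big(\frac\rho r\Big)^\gamma. \tag{2.2}$$

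*If $B=B_r(x)$ and $w\in H^1(B)$ has mean $w_B$, then*

$$\int_B|w-w_B|^2m_{\Phi(x,r)}\le C\int_B|Dw|^2. \tag{2.3}$$

*Proof.* By (S1) we may take $y=x$ in (2.2). Then only the upper bound for $\Phi$ needs proof. From (S2) and (S3),
$$C_0^{-1}\min\Big\{1,\frac{\Phi(x,\rho)}{\Phi(x,r)}\Big\}\le\rho^{2-N}\int_{B_\rho(x)}m_{\Phi(x,r)}\le C_0(\rho/r)^\gamma.$$
This gives the bound for small $\rho/r$, and (S1) gives it otherwise.

For the trace inequality (2.3), apply Cauchy–Schwarz to $|w(z)-w_B|\le C\int_B|Dw(y)|\,|z-y|^{1-N}dy$. This yields
$$|w(z)-w_B|^2\le Cr^{\gamma/2}\int_B|Dw(y)|^2|z-y|^{2-N-\gamma/2}\,dy.$$
Summing (2.2) over dyadic annuli gives $\int_Bm_{\Phi(x,r)}(z)|z-y|^{2-N-\gamma/2}dz\le Cr^{-\gamma/2}$, and (2.3) follows. ∎

Let $h_*=\Phi(x_0,r)$. The substitution $(t,x)\mapsto(t_0+h_*t,x_0+rx)$ replaces $m_h,n_h,f$ by $r^2m_{hh_*},r^2n_{hh_*},r^2f$. It preserves the assumptions, the data and the Morrey norm. We may therefore work in the *normalised setting* $x_0=0$, $r=1$, $\Phi(0,1)=1$. There we write $[g]=[g]_{\mathbb R\times B_1,1}$. By (2.2), $[1+m_1]\le C$.

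### 2.2 Chain rule and truncation in time

Differential inequalities are understood in the sense of distributions. We shall use the identity

$$\mathcal B^*(\varphi\zeta)=\varphi\,\mathcal B^*\zeta-b\,\zeta\,\partial_t\varphi+\int\big(\varphi(t)-\varphi(t+s)\big)\zeta(t+s)\,\mu_x(ds). \tag{2.4}$$

**Lemma 2.2.** *Let $w$ be admissible and $\mathcal Bw\le\operatorname{div}F+g$, with $F\in L_{2,loc}$ and $g\in L_{1,loc}$. Let $H\in C^2$ be convex and nondecreasing, with $H',H''$ bounded. Then*
$$\mathcal BH(w)\le\operatorname{div}(H'(w)F)-H''(w)(F|Dw)+H'(w)g.$$
*For concave nondecreasing $H$ the same holds with both inequalities reversed.*

*Proof.* Mollification in time commutes with $\mathcal B$. Thus $\mathcal Bw_\epsilon\le\operatorname{div}F_\epsilon+g_\epsilon$, and $\mathcal Bw_\epsilon$ is a locally integrable function. Test with the bounded function $H'(w_\epsilon)\zeta$. By convexity, $H'(w_\epsilon)\mathcal Bw_\epsilon\ge\mathcal BH(w_\epsilon)$ pointwise. Admissibility gives $\iint|w_\epsilon-w|\,|\mathcal B^*\zeta|\to0$. The remaining terms converge because $Dw_\epsilon,F_\epsilon$ converge in $L_{2,loc}$ and $g_\epsilon$ converges in $L_{1,loc}$. For concave $H$, consider $-w$. ∎

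By approximation, the lemma applies to piecewise quadratic $H\in C^1$ when $w$ is bounded. It also shows that $\min\{u,\lambda\}$ is a supersolution with right-hand side $-f^-$ whenever $u$ is a supersolution.

**Lemma 2.3.** *Let $0\le u\le\lambda$ be a supersolution in $(t_0,t_1)\times U$ with integrable right-hand side. Put $u=0$ for $t\le t_0$ and $u=\lambda$ for $t\ge t_1$, and extend the right-hand side by zero and $A$ by $\nu\,\mathrm{Id}$. Then $u$ is a supersolution in $\mathbb R\times U$. Either modification may also be made alone.*

*Proof.* If $\eta=\eta(t)$ is nondecreasing and $\zeta\ge0$, then (2.4) gives $\mathcal B^*(\eta\zeta)\le\eta\mathcal B^*\zeta$. Test with $\eta\zeta$, use $u\ge0$, and let $\eta\to1_{\{t>t_0\}}$. At $t_1$, argue in the same way with nonincreasing $\eta$ and the nonnegative subsolution $\lambda-u$. ∎

### 2.3 Time regularity and embeddings

We work in the normalised setting. Let $v\in L_2(\mathbb R;H^1)$ be bounded and nonnegative, with compact support in $\mathbb R\times B_1$. We write $v\in\mathcal V(\mathcal E)$ if there are $a_1,a_2\ge0$ such that

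$$\iint v\,\mathcal B^*\zeta\le a_1\|D\zeta\|_2+a_2\|\zeta\|_\infty\qquad\text{for all }0\le\zeta\in C_c^\infty(\mathbb R^{1+N}) \tag{2.5}$$

and $\|Dv\|_2^2+a_1^2+a_2\|v\|_\infty\le\mathcal E$. The unitary Fourier transform of $v$ in time is denoted by $\hat v(\xi,x)$.

For $h\le h_0:=1/C_0$ and $x\in B_1$, let $\rho_h(x)$ be the least $\rho\le1$ with $\Phi(x,\rho)\ge h$. By continuity and (2.2), it exists and satisfies
$$\Phi(x,\rho_h(x))=h,\qquad\rho_h(x)^2\le Ch^\alpha.$$

**Proposition 2.1.** *If $v\in\mathcal V(\mathcal E)$ and $h\le h_0$, then*

$$\int_{\frac12\le h|\xi|\le1}\int_{B_1}\rho_h(x)^{-2}|\hat v(\xi,x)|^2\,dx\,d\xi\le C\mathcal E. \tag{2.6}$$

*Proof.* We first show that for $w\in H^1(\mathbb R^N)$ vanishing outside $B_1$,

$$\int_{B_1}(m_h+\rho_h^{-2})|w|^2\le C_1\int_{B_1}\big(|Dw|^2+n_h|w|^2\big). \tag{2.7}$$

Let $x\in B_1$, $\rho=\rho_h(x)$ and $B=B_\rho(x)$. By (2.3), Poincaré's inequality, (S3), (S2) and $n_h\le m_h$,
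$$\int_B(m_h+\rho^{-2})|w|^2\le C\int_B|Dw|^2+C\rho^{N-2}|w_B|^2\le C\int_B\big(|Dw|^2+n_h|w|^2\big).$$
The upper bound for $\Phi$ in (2.2) shows that $\rho_h\ge c\rho$ on $B\cap B_1$. The Besicovitch covering theorem now gives (2.7).

Mollification in time preserves $\mathcal V(\mathcal E)$. By Fatou's lemma we may thus assume that $v$ is smooth in $t$, with bounded time derivatives. Then $\mathcal Bv\in L_1$. By approximation we can insert $\zeta=v(\cdot+\sigma,\cdot)$ in (2.5), for any $\sigma\in\mathbb R$. The symbol of $\mathcal B$ is $R+iS$, where
$$R(\xi,x)=\int(1-\cos\xi s)\,\mu_x(ds)\ge0,\qquad S(\xi,x)=b\xi+\int\sin(\xi s)\,\mu_x(ds).$$
Plancherel's theorem gives
$$\iint(R\cos\xi\sigma+S\sin\xi\sigma)|\hat v|^2\le\mathcal E.$$
Taking first $\sigma=0$ and then $\pm\sigma$, we obtain

$$\iint R|\hat v|^2\le\mathcal E,\qquad\Big|\iint S\sin(\xi\sigma)|\hat v|^2\Big|\le2\mathcal E. \tag{2.8}$$

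Fix a smooth odd function $\chi$ supported in $\frac14\le|\xi|\le2$, with $0\le\chi\le1$ on $(0,\infty)$ and $\chi=1$ on $[\frac12,1]$. It has the form $\chi(\xi)=\int a(\sigma)\sin(\xi\sigma)\,d\sigma$ with $a\in L_1$. Therefore (2.8) gives $\iint\chi(h\xi)S|\hat v|^2\le C\mathcal E$.

Let $\frac14\le h\xi\le2$ and $L\ge1$. For $s\le h$ we have $\sin\xi s\ge s/(10h)$. For $s>h$ we use $\sin z+L(1-\cos z)\ge L-\sqrt{1+L^2}\ge-1/L$. By (2.1),
$$S+LR\ge\frac{n_h}{10}-\frac{m_h}L.$$
Since $S$ is odd and $R$ is even in $\xi$, it follows that
$$\iint|\chi(h\xi)|\Big(\frac{n_h}{10}-\frac{m_h}L\Big)|\hat v|^2\le(C+L)\mathcal E.$$
Take $L=10C_1$ and apply (2.7) to $w=\hat v(\xi,\cdot)$. ∎

**Proposition 2.2.** *There are $\kappa>1$ and $\vartheta\in(0,1)$, depending only on the data, such that every $v\in\mathcal V(\mathcal E)$ satisfies*

$$\int_{|\xi|>1/h}\int|\hat v|^2\le Ch^\alpha\mathcal E\qquad(h>0), \tag{2.9}$$
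$$\lambda^2|\{v>\lambda\}|^{1/p_*}\le C\mathcal E\qquad(\lambda>0), \tag{2.10}$$
$$\Big(\iint v^{2\kappa}\omega\Big)^{1/\kappa}\le C\mathcal E^{1-\vartheta}\|v\|_2^{2\vartheta}\qquad(\omega\ge0,\ [\omega]\le1). \tag{2.11}$$

*Proof.* For $h\le h_0$, (2.9) follows by summing (2.6) over dyadic shells. For $h>h_0$ it follows from Poincaré's inequality.

Put $N_\alpha=N+2/\alpha$, so that $p_*=N_\alpha/(N_\alpha-2)$. Let $v^\rho$ be obtained from $v$ by removing the time frequencies above $\rho^{-2/\alpha}$ and the space frequencies above $1/\rho$. Then $\|v-v^\rho\|_2^2\le C\rho^2\mathcal E$. Cauchy–Schwarz on the Fourier side gives $\|v^\rho-v^{2\rho}\|_\infty\le C\rho^{1-N_\alpha/2}\mathcal E^{1/2}$. Summing over $2^j\rho$, $j\ge0$, we get a bound of the same form for $\|v^\rho\|_\infty$. Choose $\rho$ so that this bound equals $\lambda/2$. Then $|\{v>\lambda\}|\le C\rho^2\mathcal E/\lambda^2\le C(\mathcal E/\lambda^2)^{p_*}$, which is (2.10).

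For (2.11), take nested dyadic grids of cubes of diameter $2^{-j}$, $j\ge0$, and let $\mathcal P_j$ consist of the cubes of generation $j$ which meet $B_1$. For $P\in\mathcal P_j$ with centre $x_P$, put $h_P=c\,\Phi(x_P,2^{-j})$. We fix $c$ so small that $h_P\le\min\{h_0,\Phi(x,2^{-j})\}$ for $x\in P$. On $\mathbb R\times P$, let $v_j$ be the spatial mean of $v$ over $P$ with the frequencies $|\xi|>1/h_P$ removed. Elsewhere put $v_j=0$.

If $h\le h_P$, then $\rho_h^2\le\min\{4^{-j},Ch^\alpha\}$ on $P\cap B_1$. Poincaré's inequality and (2.6) with $h=2^{-i}$ therefore give
$$\|v-v_j\|_2^2\le C4^{-j}\mathcal E+C\mathcal E\sum_{i\ge0}\min\{4^{-j},2^{-i\alpha}\}\le C(j+1)4^{-j}\mathcal E.$$
Let $w_0=v_0$ and $w_j=v_j-v_{j-1}$. Since also $\|v_j\|_2\le\|v\|_2$,

$$\|w_j\|_2^2\le C(j+1)4^{-j(1-\vartheta)}\mathcal E^{1-\vartheta}\|v\|_2^{2\vartheta}. \tag{2.12}$$

On $\mathbb R\times P$, $P\in\mathcal P_j$, the function $w_j$ depends only on $t$, and by (S1) its frequencies are at most $C/h_P$. Partition $\mathbb R$ into intervals $I$ of length $h_P$. Then
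$$\sum_Ih_P\sup_I|w_j|^2\le C\int\big(|w_j|^2+h_P^2|\partial_tw_j|^2\big)dt\le C\int|w_j|^2dt.$$
Extend $\omega$ by zero outside $\mathbb R\times B_1$. We have $\int_{I\times P}\omega\le C2^{j(2-\gamma)}|I\times P|$ and $|I\times P|\ge c2^{-jN_\alpha}$. Consequently
$$\iint w_j^2\,\omega\le C2^{j(2-\gamma)}\|w_j\|_2^2,\qquad\sup_{\mathbb R\times B_1}w_j^2\le C2^{jN_\alpha}\|w_j\|_2^2.$$
For $\kappa>1$ close to $1$, these give $\|w_j\|^2_{L_{2\kappa}(\omega)}\le C2^{j(2-\gamma/2)}\|w_j\|_2^2$. With $\vartheta=\gamma/8$ in (2.12), the norms $\|w_j\|_{L_{2\kappa}(\omega)}$ are summable. A subsequence of $v_j$ converges a.e. to $v$, so (2.11) follows. ∎

## 3 Proof of the weak Harnack inequality

We stay in the normalised setting. For $g\ge0$ with $[g]<\infty$, let $\mathcal S(g)$ be the set of bounded nonnegative supersolutions in $\mathbb R\times B_1$ with right-hand side $-g$. A *cut-off function* is a $\varphi\in C_c^\infty(\mathbb R\times B_1)$ with $0\le\varphi\le1$.

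### 3.1 Energy estimates and a De Giorgi lemma

**Lemma 3.1.** *Let $u\in\mathcal S(g)$, $u_\lambda=\min\{u,\lambda\}$, and let $\varphi$ be a cut-off function with support $K$. Put*
$$Y=\int_K\big(\varphi|Du_\lambda|+(1+m_1)u_\lambda+g\big).$$
*Then*
$$\iint\varphi^2|Du_\lambda|^2\le C\lambda Y,\qquad\varphi^2u_\lambda\in\mathcal V(C\lambda Y),\qquad Y\le C(\lambda+[g]).$$

*Proof.* Apply Lemma 2.2 with $H(u)=\lambda u_\lambda-u_\lambda^2/2$ and test with $\varphi^2$. Since $0\le H(u)\le\lambda u_\lambda$ and $\mathcal B^*(\varphi^2)\le Cm_11_K$, this gives the first assertion. It follows that $Y\le C(\lambda Y)^{1/2}+C\lambda+C[g]$, which gives the third.

Let $\zeta\in C_c^\infty$ with $0\le\zeta\le1$. By (2.4),
$$\mathcal B^*\big(\varphi^2(1-\zeta)\big)\le-\varphi^2\mathcal B^*\zeta+Cm_11_K.$$
Testing the supersolution $u_\lambda$ with $\varphi^2(1-\zeta)$, we find
$$\iint\varphi^2u_\lambda\,\mathcal B^*\zeta\le\Lambda\|\varphi Du_\lambda\|_2\|D\zeta\|_2+CY.$$
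By homogeneity in $\zeta$, this is (2.5) with $a_1^2\le C\lambda Y$ and $a_2=CY$. Also $\|D(\varphi^2u_\lambda)\|_2^2\le C\lambda Y$. ∎

**Lemma 3.2.** *For each cut-off function $\varphi$ there is $\epsilon_0>0$, depending only on $\varphi$ and the data, with the following property. If $u\in\mathcal S(g)$, $[g]\le1$ and $|\{u<\varphi\}|\le\epsilon_0$, then $u\ge\varphi-\frac12$.*

*Proof.* Put $w=\varphi-u$ and $\omega=1+m_1+g$. Then $[\omega]\le C$ and $\mathcal Bw\le\operatorname{div}(-ADu)+C\omega$. For $0\le\ell\le\frac12$ let
$$E_\ell=\{w>\ell\}\subset\operatorname{supp}\varphi,\qquad\omega(E_\ell)=\int_{E_\ell}\omega,\qquad v=(w-\ell)_+^2.$$
Lemma 2.2 and Young's inequality give
$$\mathcal Bv\le\operatorname{div}F+1_{E_\ell}\big(C\omega-\nu|Du|^2\big),\qquad|F|\le2\Lambda|Du|1_{E_\ell}.$$
Test with a cut-off function $\zeta$ equal to $1$ near $\operatorname{supp}\varphi$. There $\mathcal B^*\zeta\ge0$, so $\int_{E_\ell}|Du|^2\le C\omega(E_\ell)$. Hence $v\in\mathcal V(C\omega(E_\ell))$, and (2.11) yields
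$$(\ell'-\ell)^4\,\omega(E_{\ell'})^{1/\kappa}\le C\,\omega(E_\ell)^{1-\vartheta}|E_\ell|^\vartheta,\qquad\ell'>\ell.$$
In particular $\omega(E_{1/4})\le C\epsilon_0^{\kappa\vartheta}$. Since $|E_\ell|\le\omega(E_\ell)$, the numbers $Y_j=\omega(E_{1/2-2^{-j-2}})$ satisfy $Y_{j+1}\le C16^{j\kappa}Y_j^\kappa$. They tend to zero if $\epsilon_0$ is small. ∎

### 3.2 Logarithmic estimate and expansion of positivity

We need a maximum principle for functions of time alone. For $\eta\in C_c^\infty(\mathbb R)$ set
$$\nabla_s\eta(t)=\frac{\eta(t)-\eta(t+s)}{\min\{s,1\}}.$$
This is bounded and extends continuously to $s\in[0,\infty]$.

**Lemma 3.3.** *Let $\pi$ be a finite measure on $[0,\infty]$ with $\pi([0,h])>0$ for all $h>0$. Let $0\le y\in L_\infty(\mathbb R)$ vanish near $-\infty$, and suppose that*
$$\iint y(t)\nabla_s\eta(t)\,\pi(ds)\,dt\ge0\qquad\text{for all }0\le\eta\in C_c^\infty(\mathbb R).$$
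*Then $1_{\{y>0\}}$ agrees a.e. with a nondecreasing function.*

*Proof.* Put $\mu=\pi/\min\{s,1\}$ on $(0,\infty)$. The mollifications $y_\epsilon$ satisfy
$$\pi(\{0\})y_\epsilon'+\int\big(y_\epsilon(t)-y_\epsilon(t-s)\big)\mu(ds)+\pi(\{\infty\})y_\epsilon\ge0.$$
If $\mu$ vanishes near $0$, then $\mu$ is finite and $\pi(\{0\})>0$. In that case $e^{Ct}y$ is nondecreasing for some $C$, and we are done.

Otherwise fix $s_0,a>0$, divide by $y_\epsilon+a$, and put $z=\log(y_\epsilon+a)$. Concavity of the logarithm gives
$$\int_{s>s_0}\frac{y_\epsilon(t-s)}{y_\epsilon(t)+a}\,\mu(ds)\le\pi(\{0\})z'+\int_{s\le s_0}\big(z(t)-z(t-s)\big)\mu(ds)+C(s_0).$$
Integrate against $\eta\ge0$, move the derivative and the differences onto $\eta$, and let $\epsilon\to0$. With a constant independent of $a$,
$$\int_{s>s_0}\int_{\{y=0\}}\eta(t)\,y(t-s)\,dt\,\mu(ds)\le Ca(1+|\log a|).$$
Let $a\to0$. We conclude that $1_{\{y>0\}}(\cdot-s)\le1_{\{y>0\}}$ a.e., for $\mu$-a.e. $s$ and hence for arbitrarily small $s>0$. So the distributional derivative of $1_{\{y>0\}}$ is nonnegative. ∎

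**Proposition 3.1.** *For $\sigma\in(0,1)$ there is $C_\sigma$, depending only on $\sigma$ and the data, such that the following holds. If $u\in\mathcal S(g)$ and*
$$\big|\{u\ge\lambda\}\cap\big((-1/\sigma,0)\times B_{1-\sigma}\big)\big|\ge\sigma,$$
*then*
$$\lambda\le C_\sigma\Big(\inf_{(\sigma,1/\sigma)\times B_{1-\sigma}}u+[g]\Big).$$

*Proof.* We may assume that $\lambda=1$, $u\le1$, and $u=0$ for $t\le-1/\sigma$. Fix a cut-off function $\varphi$ equal to $1$ on $(\sigma,1/\sigma)\times B_{1-\sigma}$, with support $K\subset\{t>0\}$. Take $\epsilon_0$ from Lemma 3.2. We claim that for some $j$, depending only on $\sigma$ and the data,

$$[g]\le e^{-j}\quad\Longrightarrow\quad|K\cap\{u<e^{-j}\}|\le\epsilon_0. \tag{3.1}$$

Lemma 3.2, applied to $e^ju$, then proves the proposition with $C_\sigma=2e^j$.

Suppose that for every $j$ there is a counterexample $u_j,g_j$ to (3.1). The coefficients, kernels and time scales may depend on $j$, but the data do not. Put
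$$y_j=j^{-1}\log(1+e^ju_j).$$
Then $0\le y_j\le2$. Moreover $y_j\ge1$ where $u_j=1$, and $y_j\le1/j$ where $u_j<e^{-j}$. Lemma 2.2 gives

$$\mathcal B_jy_j-\operatorname{div}(A_jDy_j)\ge\nu j|Dy_j|^2-\tilde g_j,\qquad[\tilde g_j]\le1/j. \tag{3.2}$$

Testing with $\psi^2$, for any cut-off function $\psi$, we get $\iint\psi^2|Dy_j|^2\le C/j$. By Lemma 3.1, $\psi^2y_j\in\mathcal V(C)$. By (2.9) and the gradient bound, these functions form a precompact set in $L_2$.

Along a subsequence, therefore, $y_j\to y$ in $L_{2,loc}(\mathbb R\times B_1)$, and $y$ depends only on $t$. The limit is positive on a subset of $(-1/\sigma,0)$ of positive measure. It vanishes on a subset of $(0,\infty)$ of positive measure. This contradicts Lemma 3.3, once we have checked its hypotheses.

Take $0\le\psi\in C_c^\infty(B_{3/4})$ with $\psi=1$ on $B_{1/2}$. Using the $j$-th kernel, define
$$\pi_j(ds)=\int\psi(x)\big[b(x)\delta_0(ds)+\min\{s,1\}\mu_x(ds)\big]dx.$$
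Its mass is $\int\psi m_1\le C$, so we may assume that $\pi_j\to\pi$ weakly on $[0,\infty]$. Given $h\in(0,1)$, (2.2) provides $\rho\le\frac12$, independent of $j$, such that $h_j:=\Phi_j(0,\rho)\le h$. By (2.1), (S2) and (1.2),
$$\pi_j([0,h])\ge h_j\int_{B_\rho}n_{h_j}\ge c\rho^{2/\alpha+N-2}.$$
Hence $\pi([0,h])>0$.

Now test (3.2) with $\eta(t)\psi(x)$, $\eta\ge0$. This gives $\liminf_j\iint y_j\psi\,\mathcal B_j^*\eta\ge0$, where the time integration is over a fixed bounded interval. Replace $y_j$ by its spatial mean over $B_{3/4}$. Since $|\mathcal B_j^*\eta|\le Cm_1$ and $Dy_j\to0$ in $L_{2,loc}$, the error tends to zero by (2.3). In the limit we obtain $\iint y\,\nabla_s\eta\,\pi(ds)\,dt\ge0$, as required. ∎

### 3.3 The final step

We normalise, with $t_0=0$. By truncation from above, Lemma 2.3 and monotone convergence, it suffices to prove (1.3) for $u\in\mathcal S(g)$, where $g=f^-1_G$. Constants may now depend on $\delta$ and $\tau$. Put
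$$J=\inf_{Q_+}u+[g].$$

By (2.2), cylinders with spatial centres in $B_1$ and radii $2\rho_0,\rho_0,\rho_0/2,\dots$, or smaller ones, have total height at most $C\rho_0^\gamma$. Fix $\rho_0\le(1-\delta)/8$ so that this is at most $(1-\delta)\tau/2$. Call $Q_\rho(t,x)$ *early* if $\rho\le\rho_0$, $|x|\le(1+\delta)/2$ and $|t|\le\tau$.

**Step 1: a chain of growing cylinders.** There is $\beta>0$, depending only on the data, such that for every early $Q=Q_\rho(t,x)$ and every $\epsilon'>0$,

$$|Q\cap\{u\ge\lambda\}|\ge\epsilon'|Q|\quad\Longrightarrow\quad\lambda\le C(\epsilon')\rho^{-\beta}J. \tag{3.3}$$

To see this, put $r_i=2^i\rho$, $s_0=t$, $s_i=s_{i-1}+2\Phi(x,r_i)$ and $Q^i=Q_{r_i}(s_i,x)$. Stop at the first index $i_*$ with $r_{i_*}>\rho_0$. Apply Proposition 3.1, rescaled to $B_{2r_i}(x)\subset B_1$ with time origin $s_{i-1}$. By (S1) we obtain
$$\lambda\le C(\epsilon')\big(\inf_{Q^1}u+[g]\big),\qquad\inf_{Q^{i-1}}u\le C\big(\inf_{Q^i}u+[g]\big)\quad(2\le i\le i_*).$$
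The second constant depends only on the data. The cylinder $Q^{i_*}$ has measure at least $c(\rho_0)$ and ends at least $(1-\delta)\tau/2$ before $Q_+$ begins. One more application of Proposition 3.1 gives $\inf_{Q^{i_*}}u\le CJ$. Since $2^{i_*}\le1/\rho$, (3.3) follows.

**Step 2: a local $L_1$ estimate.** For $Q=Q_\rho(t,x)$, let the *core* $Q'$ be the concentric cylinder with half the radius and half the height. Define
$$X(Q)=\frac1{|Q|}\int_Q\big(\rho|Du|+u+\rho^2m_{\Phi(x,\rho)}u\big),$$
and let $X'(Q)$ be the same expression with the integral restricted to $Q'$. We claim that for every $\epsilon>0$ and every early $Q$,

$$X'(Q)\le\epsilon X(Q)+C(\epsilon)\rho^{-\beta}J. \tag{3.4}$$

By homogeneity assume $X(Q)+[g]=1$. Let $\epsilon'\in(0,1)$ be chosen below. If $|Q\cap\{u\ge\epsilon'\}|\ge\epsilon'|Q|$, then (3.4) follows from (3.3).

Otherwise rescale $Q$ to $Q_1(0,0)$, which does not increase $[g]$. Fix a cut-off function $\varphi$ supported in $Q$ and equal to $1$ on $Q'$. In Lemma 3.1 we have $Y\le C$. Thus $\varphi^2u_\lambda\in\mathcal V(C\lambda)$ and $\int_{Q'}|Du_\lambda|^2\le C\lambda$. Also
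$$\|\varphi^2u_\lambda\|_2^2\le C\min\{\lambda,\epsilon'(1+\lambda^2)\}.$$
By (2.11),
$$\Gamma(\lambda):=\int_{Q'\cap\{u>\lambda\}}(1+m_1)\le C\lambda^{-\kappa}\min\{1,\epsilon'(\lambda+\lambda^{-1})\}^{\kappa\vartheta},$$
and clearly $\Gamma\le C$. Splitting the gradient term over the sets $\{2^{i-1}<u\le2^i\}$, we get
$$X'(Q)\le C\int_0^\infty\Gamma(\lambda)\,d\lambda+C\sum_{i\in\mathbb Z}\big(2^i\Gamma(2^{i-1})\big)^{1/2}.$$
Insert the bounds for $\Gamma$. Since $\kappa>1$, dominated convergence shows that the resulting bound tends to zero with $\epsilon'$. We choose $\epsilon'$ so that it is at most $\epsilon$. This proves (3.4).

**Step 3: absorption.** By (S1), a cylinder $Q$ of radius $\rho$ is covered by a bounded number of cores of cylinders of radius $\rho/2$ that meet $Q$. On the overlaps the weights in the definition of $X$ are comparable. One of these cylinders, $\tilde Q$, therefore satisfies $X(Q)\le C_2X'(\tilde Q)$.

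Start from any cylinder $\tilde Q^0$ of radius $\rho_0$ meeting $Q_-$, and repeat this choice. The resulting cylinders $\tilde Q^j$ are early, by the choice of $\rho_0$. By (3.4),
$$X(\tilde Q^j)\le C_2\epsilon X(\tilde Q^{j+1})+C(\epsilon)2^{j\beta}J.$$
Since $u$ is bounded and $Du$ is locally integrable, $X(\tilde Q^j)\le C(u)2^{jN_\alpha}$. Choose $\epsilon$ with $C_2\epsilon\le2^{-\beta-N_\alpha}$ and iterate. This gives $X(\tilde Q^0)\le CJ$.

Now apply Lemma 3.1 on $\tilde Q^0$, where $Y\le CJ$, and then (2.10) at the level $\lambda/2$. On the core $Q'$ of $\tilde Q^0$ we obtain
$$\int_{Q'}|Du_\lambda|^2\le C\lambda J,\qquad\lambda^2|Q'\cap\{u>\lambda\}|^{1/p_*}\le C\lambda J.$$
A bounded number of such cores covers $Q_-$. This proves (1.3), and (1.4) follows by integrating the distribution function. ∎

## 4 Proof of the Hölder regularity

We normalise, with $t_1=0$ and $M+[f]_{Q_1,1}\le1$. Let $\theta\le\frac12$ be small, and put
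$$h_j=\Phi(0,\theta^j),\qquad Q^j=Q_{\theta^j}(0,0),\qquad o_j=\operatorname*{osc}_{Q^j}u,$$
with $h_{-1}=\infty$ and $o_{-1}=2$. By (2.2) we may assume that $\Phi(0,\rho)\le h_j/4$ whenever $\rho\le\theta^{j+1}$. The constants in (4.1) and (4.2) below do not depend on $\theta$.

Fix $j\ge0$. Let $\tilde u$ be the truncation of $u$ at the levels $\inf_{Q^j}u$ and $\sup_{Q^j}u$. It equals $u$ in $Q^j$. In $Q^{j+1}$ it is thus a solution with right-hand side $f+g_j$, where
$$g_j(t,x)=\int(u-\tilde u)(t-s,x)\,\mu_x(ds).$$
If $-h_{i-1}<t-s\le-h_i$ with $0\le i\le j$, then the integrand is at most $o_{i-1}$ in modulus, and $s>h_i/2$. Since $k(h_i/2,\cdot)\le2m_{h_i}$, we have $|g_j|\le2\sum_{i=0}^jo_{i-1}m_{h_i}$. By (2.2),

$$G_j:=[g_j]_{Q^{j+1},\theta^{j+1}}\le C\sum_{i=0}^j\theta^{\gamma(j+1-i)}o_{i-1}. \tag{4.1}$$

The corresponding norm of $f$ is at most $\theta^{\gamma(j+1)}$, which is controlled by the term $i=0$.

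Apply (1.4) in $Q^{j+1}$, with $p=1$ and $\delta=\tau=\frac12$, to $\tilde u-\inf_{Q^j}u$ and to $\sup_{Q^j}u-\tilde u$. Here $Q_+\supset Q^{j+2}$. Adding the two inequalities, we find $c\in(0,1)$ such that

$$o_{j+2}\le(1-c)o_j+C\sum_{i=0}^j\theta^{\gamma(j+1-i)}o_{i-1}. \tag{4.2}$$

Choose $q\in(\frac12,1)$ with $q^2>1-c$. Then choose $\theta$ so that $1-c+C\sum_{i\ge1}(\theta^\gamma/q)^i\le q^2$. Induction gives $o_j\le4q^j$. Since $Q_\rho(0,0)\subset Q^j$ for $\rho\le\theta^{j+1}$, this proves (1.5). By (1.2), locally $Q_\rho(t,x)\supset(t-c\rho^{2/\alpha},t)\times B_\rho(x)$. Hence (1.5) implies Hölder continuity in the usual sense.

Conversely, let $f\ge0$ and let $u$ be a bounded solution which is Hölder continuous near some point. Use the above notation for cylinders near that point, and let constants depend on $u$. By (2.2) and (4.1), $o_j+G_j\le C\theta^{j\varepsilon'}$ for some $\varepsilon'>0$.

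Rescale $Q^{j+1}$ to $Q_1(0,0)$. Let $\varphi$ be a cut-off function supported in this cylinder and equal to $1$ on its core. The function $w=\tilde u-\inf_{Q^j}u$ takes values in $[0,o_j]$ and is a supersolution with right-hand side $-|g_j|$. Lemmas 2.3 and 3.1 give $\|\varphi Dw\|_2\le C(o_j+G_j)$. Testing the equation for $w$ with $\varphi^2$, we see that the rescaled $f$ satisfies $\iint f\varphi^2\le C(o_j+G_j)$.

In the original variables this reads $\rho^2|Q|^{-1}\int_{Q'}f\le C\rho^{\varepsilon'}$, for all cylinders $Q$ near the point whose radii $\rho$ lie in a fixed geometric sequence. Every small cylinder is covered by a bounded number of such cores of comparable radius. So $f$ satisfies a local Morrey bound, and Theorem 1.2 is proved. ∎

## 5 Necessity of the conditions

We prove Theorem 1.3. Sufficiency is contained in Theorems 1.1 and 1.2, so assume (W).

**Step 1: upper bounds.** Fix $x$ and $r$, and put $h=\Phi(x,r)$. Balls in this step are centred at $x$. Let
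$$V(y)=\frac{b(y)}h+\int(1-e^{-s/h})\,\mu_y(ds),$$
so that $\frac12m_h\le V\le m_h$. Let $w$ minimise $\int_{B_r}(|Dw|^2+Vw^2)$ in $1+H_0^1(B_r)$. Then $0\le w\le1$ and $\Delta w=Vw$.

Testing with $\psi^2/(w+a)$, $\psi\in C_c^\infty(B_r)$, bounds $D\log(w+a)$ in $L_{2,loc}$ uniformly in $a>0$. Since $w\not\equiv0$, Poincaré's inequality shows that $w>0$ a.e.

The function $u=e^{t/h}w$ is a solution. Apply (W) with $(1+\delta)/2$ in place of $\delta$, and use the $L_p$ mean value inequality for the subharmonic function $w$. This gives $\sup_{B_{\delta r}}w\le C_\delta\inf_{B_{\delta r}}w$. The spherical mean of $w$ over $\partial B_\sigma$ has derivative $c_N\sigma^{1-N}\int_{B_\sigma}Vw$. Therefore, with $\Theta(\sigma)=\sigma^{2-N}\int_{B_\sigma}m_h$,

$$\int_0^\rho\Theta(\sigma)\frac{d\sigma}\sigma\le C_\delta\,\frac{\operatorname{osc}_{B_\rho}w}{\sup_{B_{\delta r}}w}\le C_\delta,\qquad\rho\le\delta r. \tag{5.1}$$

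As $\delta<1$ is arbitrary, it follows that

$$\int_{B_{\delta r}(x)}m_{\Phi(x,r)}\le C_\delta r^{N-2}\qquad\text{for every }\delta<1. \tag{5.2}$$

**Step 2: proof of (S2).** Let $\tau\le\frac12$ belong to $\delta=\frac12$ in (W), and normalise. Choose a smooth $\eta$ with $0\le\eta\le1$, $|\eta'|\le2/\tau$, $\eta=1$ for $t\le\tau/2$ and $\eta=0$ for $t\ge3\tau/2$. For $a\in(0,\frac14)$ put $\psi=(1-a-|x|^2)_+$.

Let $W$ be the Green potential of $4\psi n_{2\tau}$ in $B_1$. By (5.1), applied at all centres, and the continuity of $\Phi$, the function $W$ is bounded. Hence it lies in $H_0^1(B_1)$. Moreover $\int W\le C_N\int\psi n_{2\tau}$. Define $u=0$ for $t\le0$, and
$$u(t,x)=\eta(t)\psi(x)+\min\{1-|x|^2,a\}+W(x)\qquad\text{for }t>0.$$
The sum of the first two terms is a convex combination of $1-|x|^2$ and $\min\{1-|x|^2,a\}$, so it is concave in $x$. Thus $-\Delta u\ge4\psi n_{2\tau}$.

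For $0<t<2\tau$, the part $s\ge t$ of the integral in $\mathcal Bu$ is nonnegative. By (2.1), $\mathcal Bu\ge-4\psi n_{2\tau}$. So $u$ is a bounded nonnegative supersolution in $(0,2\tau)\times B_1$. Since $u\ge\frac34$ on $Q_-$, (W) gives
$$\tfrac34\le C\Big(a+\int\psi n_{2\tau}\Big),$$
with $C$ independent of $a$. Fix $a$ small and put $\delta_0=\sqrt{1-a}$. In the original variables,

$$\int_{B_{\delta_0r}(x)}n_{2\tau\Phi(x,r)}\ge c\,r^{N-2}. \tag{5.3}$$

Since $hn_h$ is nondecreasing and $2\tau\le1$, this implies (S2).

**Step 3: proof of (S1).** Choose $\epsilon>0$ such that $\delta_1=(\delta_0+2\epsilon)/(1-\epsilon)<1$. Put
$$\mathcal N=\{(y,\rho):|y-x|\le\epsilon r,\ (1-\epsilon)r\le\rho\le r\},\qquad B=B_{(\delta_0+\epsilon)r}(x).$$
For $(y,\rho)\in\mathcal N$ we have $B_{\delta_0\rho}(y)\subset B\subset B_{\delta_1\rho}(y)$. By continuity, $\Phi(\mathcal N)$ is an interval $[h_1,h_2]$. Use (5.3) for every value in this interval, and (5.2) at a point where $\Phi=h_1$. This gives
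$$c\,r^{N-2}\log\frac{h_2}{h_1}\le\int_B\int_{h_1}^{h_2}n_{2\tau h}\,\frac{dh}h\le\int_Bm_{2\tau h_1}\le Cr^{N-2}.$$
Thus $h_2\le Ch_1$. A bounded number of such comparisons gives (S1).

**Step 4: proof of (S3).** By (S1) and (5.2) for the radius $2r$, we have $\Theta(r)\le C$ for $r\le r^*/2$. If $b$ and $k$ do not depend on $x$, this is already (S3) with $\gamma=2$. In general it gives (S3) for $\rho\ge r/4$.

Suppose that (O) holds. Applied to $e^{t/h}w$ in $Q_{r/2}(0,x)$, it gives $\operatorname{osc}_{B_\rho}w\le C(\rho/r)^\varepsilon\sup_{B_{r/2}}w$. By (5.1), $\Theta(\rho/2)\le C(\rho/r)^\varepsilon$ for $\rho\le r/2$. This proves (S3).

Suppose instead that $n_h\ge\tilde c\,m_h$, so that $h^{\tilde c}m_h$ is nonincreasing. By (S2), $\Theta(\sigma)\ge c\min\{1,\Phi(x,\sigma)/\Phi(x,r)\}$. Hence (5.1) provides $\sigma\in[c_1r,r/2]$ with $\Phi(x,\sigma)\le\frac12\Phi(x,r)$, for a uniform $c_1>0$. Iteration and (S1) give $\Phi(x,\rho)\le C(\rho/r)^{c_2}\Phi(x,r)$ with $c_2>0$. Therefore
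$$\int_{B_\rho(x)}m_{\Phi(x,r)}\le C(\rho/r)^{c_2\tilde c}\int_{B_\rho(x)}m_{\Phi(x,\rho)}\le C\rho^{N-2}(\rho/r)^{c_2\tilde c}.\qquad∎$$

## 6 Appendix

We write $\asymp$ for two-sided comparability. By (2.1),

$$m_{\theta h}\le\theta^{-1}n_h+m_h,\qquad0<\theta<1. \tag{6.1}$$

**Example 6.1.** Let $b=0$, let $k$ satisfy (K0) and (K1), and put $L=1*l$. Integrate $k(s)l(s')$ over $[0,h]^2$ and compare with the triangles $s+s'\le h$ and $s+s'\le2h$. Since $k*l=1$, this gives $1\le m_hL(h)\le2$. Hölder's inequality and (K1) give $L(\theta h)\le C\theta^{1/p_0'}L(h)$ for small $h$; see [11, Lemma 2.4].

Define $\Phi(x,r)$ by $L(\Phi(x,r))=4r^2$, which is the height used in [11]. Then (S1) holds, as do (1.2) with $\alpha=1/p_0'$ and (S3) with $\gamma=2$. For a fixed small $\theta$ we have $m_{\theta h}\ge2m_h$, so (6.1) gives (S2). The argument uses only $m_h\asymp1/L(h)$. It therefore covers every nonincreasing kernel $k(t,x)\asymp k(t)$, even if the measures $\mu_x$ are purely atomic and mutually singular.

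**Example 6.2.** Put $M(h,B)=\int_Bm_h$. Suppose that $0<M(1,B_1(x))\le C$ for all $x$. Suppose also that, for concentric balls, $h,\theta\le1$ and $\rho\le r\le1$,
$$M(h,B_{2r})\le CM(h,B_r),\qquad M(h,B_\rho)\le C(\rho/r)^{N-2+\gamma}M(h,B_r),$$
$$M(h,B_r)\le C\theta^\gamma M(\theta h,B_r).$$
By (6.1), $\int_Bn_h\ge cM(h,B)$. Hence for small $r$ the equation
$$M\big(\Phi(x,r),B_r(x)\big)=r^{N-2}$$
has a unique solution, which is continuous in $(x,r)$. Conditions (S2) and (S3) are immediate, and (S1) follows from the first and third inequalities.

These hypotheses are preserved under finite sums and under $\asymp$. They hold for $\min\{|x|,1\}^\beta\,\partial_t^a$ with $0<a\le1$ and $\beta>-\min\{N,2\}$.

**Example 6.3.** Let $b=0$ and $k(t,x)=t^{-a(x)}$, with $a$ taking values in a compact subset of $(0,1)$. Then $n_h=a\,m_h\asymp h^{-a(x)}$. If $a$ is log-Hölder continuous, $\Phi(x,r)=r^{2/a(x)}$ satisfies (S1)–(S3).

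Continuity of the order is not necessary. Following an example from variable exponent spaces [12], take $a(x)=g(|x|)$, where
$$g(s)=\tfrac12+\tfrac1{16}\sin\log\log(1/s)\quad(s\le1/e),\qquad g(s)=\tfrac12\quad(s>1/e).$$
Put $\Phi(x,r)=r^{2/g(|x|+r)}$ for $r\le1/e$. We have $\log(1/r)|g'(s)|\le1/(16\min\{r,s\})$. This gives (S1), and also
$$\big|\log\big(r^2\Phi(x,r)^{-a(y)}\big)\big|\le1+\tfrac12\log_+(r/|y|),\qquad y\in B_r(x).$$
So (S2) holds, and (S3) holds with $\gamma=\frac32$.

On the other hand, let $a$ take two different values $a_\pm$ on the half-spaces $\{\pm x_1>0\}$. Then (S2) and (S3) would force $\Phi(\pm re_1,r)\asymp r^{2/a_\pm}$, contradicting (S1). By Theorem 1.3(ii), (W) fails for every time scale.

**Example 6.4.** Let $N\ge2$ and $w=1+1/\log(1/|x|)$ in $B_{1/2}$. Put $V=\Delta w/w$ there and $V=0$ elsewhere, so that $0\le V\in L_1$. Take $b=1$, $k(t,x)=V(x)1_{\{t<1\}}$, $\Phi=r^2$ and $r^*=\frac18$. Then (S3) fails at the origin, because $\rho^{2-N}\int_{B_\rho}V\asymp(\log\rho)^{-2}$.

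Nevertheless (W) holds. Indeed, a bounded nonnegative supersolution satisfies $\partial_tu-\Delta u+Vu\ge0$. On balls contained in $B_{1/2}$, the function $v=u/w$ satisfies $w^2\partial_tv-\operatorname{div}(w^2Dv)\ge0$, and Theorem 1.1 applies to it. On the other balls $V$ is bounded, so $e^{Ct}u$ is a supersolution of the heat equation.

Thus (O) cannot be omitted from Theorem 1.3(i). We do not know whether Theorem 1.1 remains true for all measurable $A$ when (S3) is replaced by the uniform bound on the integral in (5.1).
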